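\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lk}{\mathfrak k}
\newcommand{\Lm}{\mathfrak m}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf H}
\newcommand{\Ca}{\mathbf O}
\newcommand{\FF}{\mathbf F}
\newcommand{\SU}[1]{\mathbf{SU}(#1)}
\newcommand{\U}[1]{\mathbf{U}(#1)}
\newcommand{\UF}[1]{\mathbf{U}_{\mathbf F}(#1)}
\newcommand{\SP}[1]{\mathbf{Sp}(#1)}
\newcommand{\SO}[1]{\mathbf{SO}(#1)}
\newcommand{\OG}[1]{\mathbf{O}(#1)}
\newcommand{\Spin}[1]{\mathbf{Spin}(#1)}
\newcommand{\E}{\mathbf E_6}
\newcommand{\F}{\mathbf F_4}
\newcommand{\G}{\mathbf G_2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Representations with a toric reduction]{Representations with a toric
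reduction:\\ a simpler proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Gorodski and Lytchak determined the non-polar irreducible representations of
compact connected Lie groups that share their orbit space with a finite
extension of a torus, and characterized them in terms of isoparametric
submanifolds. We give a simpler proof. A short argument on a restricted Dynkin
diagram takes the place of the classifications of cohomogeneity one actions on
simple groups and of representations of cohomogeneity four and five.
\end{abstract}

\maketitle

\section{Introduction}

An orthogonal representation of a compact Lie group $G$ on a Euclidean space $V$
is \emph{polar} when $V$ contains a \emph{section}, that is, a subspace which
intersects every orbit and does so only at right angles. The main examples are
the isotropy representations of symmetric spaces, or \emph{s-representations}.
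Polarity can be read off from the metric space $V/G$: it holds exactly when
$V/G$ is isometric to the orbit space of a finite orthogonal group
(see~\cite[\S2.3]{GL1}).

Gorodski and Lytchak proposed in~\cite{GL1} to study a representation through
the smallest group that produces the same orbit space. After the finite groups
come those whose identity component is a torus, and for irreducible
representations they settled this case in~\cite{GL2}. The purpose of this note
is to give a simpler proof of their theorem. Groups are listed up to finite
coverings.

\begin{thm}[Gorodski--Lytchak]\label{main}
For an effective, irreducible and non-polar representation $\rho:G\to\OG V$ of a
compact connected Lie group, the following are equivalent.
\begin{enumerate}
\item[(a)] $V/G$ is isometric to $W/H$ for some representation
$\tau:H\to\OG W$ of a compact Lie group whose identity component is a torus.
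\item[(b)] $\rho(G)$ lies in a connected subgroup $\hat G\subset\OG V$ that acts
polarly and satisfies $\dim V/\hat G=\dim V/G-1$.
\item[(c)] $G$ preserves an isoparametric submanifold $S\subset V$, and its
cohomogeneity on $S$ is one.
\end{enumerate}
The representations with these properties form three disjoint families.
\begin{enumerate}
\item[(i)] The non-polar irreducible representations of cohomogeneity three:
\[ \begin{array}{|c|c|c|}
\hline
G & V & \textsl{Range} \\
\hline
\SO2\times\Spin9 & \R^2\otimes_{\R}\R^{16} & - \\
\U2\times\SP n & \C^2\otimes_{\C}\C^{2n} & n\geq2 \\
\SU2\times\SP n & S^3(\C^2)\otimes_{\Q}\C^{2n} & n\geq2 \\
\hline
\end{array} \]
\item[(ii)] The following restrictions of irreducible s-representations of
Hermitian type and rank $r$ to the semisimple part of the group. In each case the
restriction has smaller principal orbits.
\[ \begin{array}{|c|c|c|}
\hline
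G & V & \textsl{Range} \\
\hline
\SU r & S^2\C^r & r\geq3 \\
\SU r\times\SU r & \C^r\otimes_{\C}\C^r & r\geq3 \\
\SU{2r} & \Lambda^2\C^{2r} & r\geq3 \\
\E & \C^{27} & r=3 \\
\hline
\end{array} \]
\item[(iii)] $\G\times\SO3$ on $\R^7\otimes\R^3$, and $\Spin7\times\SO4$ on
$\R^8\otimes\R^4$.
\end{enumerate}
\end{thm}

(The arXiv version of~\cite{GL2} has the misprint $S^2$ for $S^3$ in the last
line of~(i); compare~\cite[Theorem~1]{GOT}.)

The original proof passes from (a) to (b) through one of the main theorems
of~\cite{GL1}, on reductions whose identity component acts reducibly. It then
finds the list by going through all irreducible symmetric spaces. In low rank it
uses the classification of irreducible representations of cohomogeneity four and
five~\cite{GL1}. In higher rank it uses the lists of transitive and of
cohomogeneity one actions on simple groups, due to Onishchik~\cite{On} and
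Kollross~\cite{K}. None of these results is used here.

Our main observation is Proposition~\ref{wall}. If a subgroup of the group of an
s-representation has cohomogeneity one on the principal orbits, then it is
transitive on the orbits through some wall of the Weyl chamber, and the
corresponding vertex of the Dynkin diagram lies on no simple edge. In rank at
least three this singles out the last vertex of $B_r$, $C_r$ or $BC_r$. What is
left follows from a count of roots and the list of groups transitive on spheres.
Condition (a) is handled by a convexity argument, which produces parallel normal
fields on one orbit. As in~\cite{GL2}, we quote the classical results on
cohomogeneity three and Thorbergsson's theorem. We also need Olmos's extension of
the latter to orbits. These and the other general facts we use are stated in
Subsection~\ref{quoted}.

Several ideas have earlier sources. Lemma~\ref{torus} is a direct proof, for
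tori, of what is shown more generally in~\cite{GL1}, and the case of a circle is
argued as it is there. Support functions were suggested by Gichev's description
of polar representations through convex hulls of orbits~\cite{Gi}. Viewing an
orbit as a focal manifold of an isoparametric submanifold is the method
of~\cite{GOT} for copolarity one. The reductions of the examples are
known~\cite{GOT,GL1}, and we obtain them by the technique of~\cite{St1}.
Lemma~\ref{roots} belongs to the classical theory of homogeneous spaces of
positive Euler characteristic, and its applications below could also be read off
from~\cite{On}.

\section{Classification-free arguments}

We identify $G$ with $\rho(G)$ and put $c=\dim V/G$. Submanifolds are connected,
and isoparametric submanifolds are complete. By the \emph{group} of an
s-representation on $V$ we mean the connected isotropy group, viewed in $\SO V$.

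\subsection{Quoted results}\label{quoted}
Besides the basic theory of polar representations and symmetric
spaces~\cite{PT,BCO,Hel}, we use the following.

\begin{enumerate}
\item[(Q1)] The non-polar irreducible representations of compact connected groups
with cohomogeneity three are those in (i). Each has the same orbit space as a
representation of a one-dimensional compact group~\cite{St1,St2}.

\item[(Q2)] Let $N\subset V$ be a compact full submanifold, centered at $0$,
which is not an extrinsic product. If $N$ is isoparametric of codimension at
least $3$, it is a principal orbit of an irreducible
s-representation~\cite{Th}. If $N$ is an orbit of a compact linear group, has
dimension at least $2$ and carries two linearly independent parallel normal
fields, it is an orbit of an irreducible s-representation~\cite{Ol}.

\item[(Q3)] Let $K$ be the group of an irreducible s-representation. A compact
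connected subgroup of $\SO V$ that properly contains $K$ is transitive on the
unit sphere~\cite{Si}. The normal holonomy group of an orbit $Kv\neq\{0\}$ is the
image of the slice representation of $K_v$~\cite{HO}.

\item[(Q4)] Let $V/G$ be isometric to $W/H$, with $G$ connected. Then the group
that $H$ induces on $W/H^\circ$ is generated by \emph{reflections}, that is,
isometries whose fixed set in the regular part has codimension one. If $W/H$ has
no stratum of codimension one, then
$\dim V=\dim W$~\cite[Propositions~1.1 and~1.2]{GL1}.

\item[(Q5)] If $P$ is a principal isotropy group of $G$, with fixed space $V^P$
and normalizer $N_G(P)$, then $V^P/N_G(P)\to V/G$ is an isometry
(see~\cite{St1} or \cite[\S2.3]{GL1}).
\end{enumerate}

\subsection{First reductions}
Condition (b) implies (c): take for $S$ a principal orbit of $\hat G$, which is
isoparametric~\cite{PT}.

Representations of cohomogeneity at most two are polar, so $c\geq3$. If $c=3$,
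then $\rho$ is in (i) and satisfies (a), by (Q1). It also satisfies (b). Indeed,
as noted in~\cite{GL2}, the three groups lie in $\SO2\times\SO{16}$,
$\U2\times\SU{2n}$ and $\SP2\times\SP n$, which act as s-representations of rank
two.

From now on $c\geq4$. We introduce one more condition.
\begin{enumerate}
\item[(d)] \emph{$G$ lies in the group $K$ of an irreducible s-representation on
$V$ of rank $c-1$.}
\end{enumerate}
In this section we show that each of (a) and (c) implies (d), and that the
representations in (ii) and (iii) satisfy (a) and (b). In Section~\ref{class} we
show that (d) holds only for those representations. Together these statements
prove the theorem.

Note that every non-zero $G$-orbit has dimension at least $2$. Otherwise the
semisimple part of $G$ would act trivially on that orbit, which spans $V$. Then
$G$ would be a torus, and $\dim V\leq2$.

\begin{lem}\label{envelope}
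Let $N\neq\{0\}$ be a compact $G$-invariant submanifold. Suppose that $N$ is
isoparametric of codimension at least $3$, or that it is a $G$-orbit with two
linearly independent parallel normal fields. Then $N$ is an orbit of an
irreducible s-representation whose group $K$ contains $G$ and whose rank is less
than $c$.
\end{lem}

\begin{proof}
Since $G$ acts irreducibly, $N$ is full and centered at $0$. Being connected, $G$
preserves each factor in the unique splitting of $N$ into extrinsically
irreducible factors, so there is only one. By (Q2), $N$ is an orbit of the group
$K$ of an irreducible s-representation. The identity component of the stabilizer
of $N$ in $\OG V$ contains $G$ and $K$, and it is not transitive on the unit
sphere. By (Q3) it equals $K$. If $K$ had rank $c$, then $G$ and $K$ would have
the same principal orbits, and $\rho$ would be polar.
\end{proof}

Assume (c). Some $G$-orbit is a hypersurface of $S$, so
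$\codim S\geq c-1\geq3$. Moreover $S$ is the product of a compact submanifold and
a linear subspace~\cite{PT}. This subspace is proper and $G$-invariant, hence
zero. Now Lemma~\ref{envelope} applies. The rank of $K$ is less than $c$, and it
equals $\codim S$ because $S$ is a principal orbit. This gives (d).

\subsection{The torus}
Assume (a). Passing to tangent cones at the image of $0\in V$ replaces $\tau$ by
one of its slice representations. So we may suppose that the isometry takes
origin to origin, and also that $\tau$ is effective. For points $x,y$ of the
common orbit space put
\[ \ip xy=\tfrac12\bigl(d(x,0)^2+d(y,0)^2-d(x,y)^2\bigr). \]
This is the largest inner product of a vector in the orbit $x$ with a vector in
the orbit $y$, whether we compute in $V$ or in $W$. For non-zero $u,w\in V$, the
function $g\mapsto\ip{gu}w$ on $G$ has mean zero and does not vanish identically.
Hence $\ip xy>0$ for all $x,y\neq0$, and therefore $\tau$ is irreducible.

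\begin{lem}\label{torus}
We can write $W=\C^n$, with $n=c-1$, so that $H$ permutes the coordinate lines
and induces all permutations of them, and so that the diagonal torus $\hat T$ is
the product of $T=H^\circ$ with any one coordinate circle.
\end{lem}

\begin{proof}
As $\rho$ is not polar, $T$ is non-trivial. As $\tau$ is irreducible, $T$ fixes
no non-zero vector, and $H$ permutes the $T$-isotypical components
$W_1,\dots,W_n$ of $W$ transitively. We write $z_i$ for the component of $z\in W$
in $W_i$.

Suppose $n=1$. Then $W/T$ is the cone over $\C P^l$, where $2l+1=c\geq4$. For
$l\geq2$ there is no totally geodesic hypersurface in $\C P^l$, so $W/T$ has no
reflections. By (Q4), $W/H=W/T$, and then $\dim V=\dim W=c+1$. This is
impossible, since non-zero $G$-orbits have dimension at least $2$.

Thus $n\geq2$. Elements of $H$ that act trivially on $W/T$ preserve each $W_i$.
By (Q4), the permutation group of the $W_i$ is therefore generated by elements
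$h\in H$ that act on $W/T$ as reflections. Take such an $h$ with $hW_i=W_j$,
$i\neq j$. The set $Z=\{z: hz\in Tz\}$ is algebraic, because invariant
polynomials separate $T$-orbits. It contains a smooth hypersurface of $W$, and it
lies in the quadric $\{|z_i|=|z_j|\}$. The smooth part of this quadric is
connected and dense, so
\[ Z=\{z\in W:|z_i|=|z_j|\}. \]
We draw three conclusions.

First, $Z$ determines the pair $\{i,j\}$, so $h$ induces the transposition
$(i\,j)$. A transitive group generated by transpositions is the full symmetric
group.

Second, fix a unit vector $z_i\in W_i$. For every unit vector $z_j\in W_j$ we
have $z_i+z_j\in Z$, and so $hz_i\in Tz_j$. Thus $T$ is transitive on the unit
sphere of $W_j$, and $\dim W_j=2$. By transitivity all components have dimension
$2$. We may then write $W=\C^n$, and $H$ normalizes $\hat T$.

Third, take $z\in Z$ with no zero coordinate, and $t\in\hat T$. Then $tz\in Z$,
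so $(hth^{-1})hz=htz\in Ttz$. Since $hz\in Tz$ and $\hat T$ acts freely at $z$,
we get $hth^{-1}\in tT$. Hence $h$ acts trivially on $\hat T/T$, and the $i$th
and $j$th coordinate circles have the same image in $\hat T/T$.

The transpositions connect all indices, so all coordinate circles have the same
image, which must be the whole of $\hat T/T$. If $T=\hat T$, then $W/H$ is the
quotient of $\R^n$ by the signed permutations, and $\rho$ is polar. So
$\dim T=n-1$ and $c=2n-\dim T=n+1$.
\end{proof}

\subsection{Parallel normal fields}
We continue to assume (a), and prove (d). For $z\in W$, let $a(z)\in\R^n$ be the
decreasing rearrangement of $(|z_1|,\dots,|z_n|)$. The map $a$ is $H$-invariant,
so it is defined on the orbit space, and hence on $V$. Consider the cone
\[ B=\{b\in\R^n: b_1\geq\dots\geq b_{n-1}\geq b_n=0\}\subset W. \]
For $b\in B$, Lemma~\ref{torus} gives $Tb=\hat Tb$ and $Hb=\{z:a(z)=b\}$. By the
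rearrangement inequality, $\ip{Hb}{Hz}=\ip b{a(z)}$ for all $z\in W$. If
$F_b\subset V$ is the $G$-orbit that corresponds to $Hb$, this says that
\[ f_b(w):=\max_{u\in F_b}\ip uw=\ip b{a(w)}\qquad(w\in V). \]
So $f_b(w)$ is \emph{convex in $w$ and linear in $b$}.

Fix $q\in B$ with $q_1>\dots>q_{n-1}>0$ and a point $v\in F=F_q$. Let
$\nu=(\Lg v)^\perp$ be the normal space of $F$ at $v$. Choose a ball
$U\subset\nu$ around $v$ so small that $v$ is the nearest point of $F$ to each
$w\in U$. Then $f_q(w)=\ip vw$ on $U$.

Let $b\in B$. For small $\epsilon>0$ we have $q-\epsilon b\in B$ and
$f_q=f_{q-\epsilon b}+\epsilon f_b$. Both summands are convex and their sum is
affine on $U$, so $f_b$ is affine on $U$. Choose $u_b\in F_b$ with
$\ip{u_b}v=f_b(v)$. The function $f_b-\ip{u_b}{\cdot\,}$ is affine and
non-negative on $U$, and it vanishes at the center. Hence it vanishes on $U$. In
other words, $u_b$ maximizes $\ip{\cdot\,}w$ on $F_b$ for every $w\in U$.
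Differentiating along the orbit, we get $\Lg u_b\perp U$, that is,
\begin{equation}\label{tangent}
\Lg u_b\subset\nu^\perp=T_vF .
\end{equation}
In particular $\ip{\Lg v}{u_b}=\ip v{\Lg u_b}=0$. So $u_b$ lies in $\nu$ and is
the gradient of $f_b|_U$. It follows that $u_b$ is fixed by $G_v$ and depends
linearly on $b$. Since $|u_b|=|b|$, the vectors $u_b$ span a subspace
$\nu_0\subset\nu$ of dimension $n-1\geq2$. Each $u\in\nu_0$ extends to a normal
field $gv\mapsto gu$ on $F$, which is parallel by~\eqref{tangent}.

By Lemma~\ref{envelope}, $F=Kv$ for the group $K\supset G$ of an irreducible
s-representation of rank $r\leq n$. The slice representation of $K_v$ on $\nu$
has cohomogeneity $r$. By (Q3) it fixes $\nu_0$ pointwise, and $\nu_0\neq\nu$
because $\dim\nu\geq c$. Therefore $r>\dim\nu_0=n-1$. Thus $r=n=c-1$, which
is~(d).

\subsection{The examples}\label{examples}
The representations in (ii) and (iii) are clearly irreducible. We check that they
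satisfy (a) and (b) and are not polar. In each case we describe an
s-representation $K\supset G$ of rank $r\geq3$ and a subspace $D=\C^r$ of $V$. Let
$L$ be the group of all $s\in\{\pm1\}^r$ with $s_1\cdots s_r=1$.

In (ii), $V$ is the complexified space of Hermitian $r\times r$ matrices over
$\R$, $\C$, $\Q$ or $\Ca$, respectively. The group $G$ is the identity component
of the group of unitary maps preserving the determinant, and $K=\U1\cdot G$. Let
$D$ be the space of diagonal matrices, and let $\varphi$ be the real part of the
determinant. For $s\in\U1^r$, multiplying the $(i,j)$ entry by $s_is_j$ defines
an element of $K$, which lies in $G$ if $s_1\cdots s_r=1$. In particular $L$ acts
through $G$. Since $V=K\R^r=G\cdot\U1\R^r$, every $G$-orbit meets $D$.

In (iii), $V$ is the space of $r$-tuples of vectors in $\R^p$, where
$(p,r)=(7,3)$ or $(8,4)$, and $K=\SO p\times\SO r$. Write $\R^7=\C^3\oplus\R$ and
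$\R^8=\C^4$. The group $\G$, respectively $\Spin7$, contains $\SU r$ and
preserves the standard $r$-form $\varphi$, which we view as a $G$-invariant
polynomial on $V$. Put $D=\{(z_1e_1,\dots,z_re_r):z_i\in\C\}$, and let $s\in L$
act as $(s,s)\in\SU r\times\SO r$. Recall that $\G$, respectively $\Spin7$, is
transitive on orthonormal $(r-1)$-frames. The stabilizer of $e_1,\dots,e_{r-1}$
is a group $\SU2$, which fixes $e_r$ and is transitive on the unit sphere of
$\{e_1,\dots,e_r\}^\perp$~\cite{HL}. Given an element of $V$, we can thus make its
vectors orthogonal by $\SO r$, move the first $r-1$ of them into
$\R e_1,\dots,\R e_{r-1}$, and then move the last into $\C e_r$. Again every
$G$-orbit meets $D$.

In both families the following hold.
\begin{itemize}
\item $\R^r\subset D$ is a section of $K$, whose Weyl group consists of the
signed permutations.
\item The diagonal torus of $\U r$ on $D$ is induced by a torus in $K$, and that
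of $\SU r$ by a torus in $G$.
\item $\varphi|_D=\mathrm{Re}(z_1\cdots z_r)$.
\item $D=V^L$, because for $r\geq3$ the characters $s_i$ and $s_is_j$ ($i\neq j$)
of $L$ are non-trivial.
\end{itemize}

Every $G$-orbit therefore meets $\R^{r-1}\times\C$, so $c\leq r+1$. Since
$\varphi$ is not $K$-invariant, $c=r+1$. This proves (b).

Since every orbit meets $V^L$, some principal isotropy group $P$ contains $L$.
The identity component $A$ of the centralizer of $P$ in $G$ preserves $D$. The
$K$-orbit of $z\in D$ determines the numbers $|z_i|$ up to order, so the
connected group $A$ preserves each of them, and acts on $D$ as a subgroup of
$\U1^r$. Now $N_G(P)^\circ=P^\circ A$ and $V^P\subset D$. So the image of
$N_G(P)$ in $\OG{V^P}$ has toric identity component, and (Q5) gives (a).

Finally, a section of $G$ through a point with isotropy group $P$ would be an
$(r+1)$-dimensional subspace of $V^P\subset D$. Choose $X\in\Lg$ acting on $D$ as
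an invertible diagonal matrix. The section would be isotropic for the symplectic
form $\ip{X\,\cdot\,}{\cdot\,}$ on $D=\R^{2r}$, which is impossible. So $\rho$ is
not polar.

The three families are disjoint: (i) has $c=3$, the others have $c\geq4$, and the
groups in (ii) differ from those in (iii).

\section{The classification}\label{class}

\subsection{A transitivity lemma}
In a root system with only one root length, we call all roots short.

\begin{lem}\label{roots}
Let $K$ be a compact connected Lie group with $[\Lk,\Lk]$ simple, and let $L$ be
a closed subgroup containing a maximal torus $T_K$. Suppose that fewer than half
of the short roots of $K$ are roots of $L$. Let $K_\ell\supset T_K$ be the
connected subgroup whose roots are the long ones. If a closed subgroup
$G\subset K$ is transitive on $K/L$, then it is transitive on $K/K_\ell$. If all
roots are short, then $G\supset[K,K]$.
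\end{lem}

\begin{proof}
After conjugating $G$, we may assume that a maximal torus $T$ of $G$ lies in
$T_K$. Each element $w$ of the Weyl group of $K$ gives a point $wL\in K/L$ fixed
by $T_K$. The Weyl group is transitive on the short roots, so a given short root
is a weight of the complexified tangent space at $wL$ for more than half of the
elements $w$. Hence any two short roots are weights at a common point $wL$.

As a $T$-module, that tangent space is a quotient of $\Lg_\C/\mathfrak t_\C$,
whose weights are non-zero and have multiplicity one. So the short roots of $K$
restrict to pairwise distinct roots of $G$. Moreover, for short $\alpha$, a root
vector $X_\alpha\in\Lg_\C$ for $\alpha|_T$ has a non-zero component in the root
space of $\alpha$, since it maps onto that weight space of the tangent space. Its
other components belong to roots with the same restriction to $T$, and these are
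long. Thus $\Lg+\Lk_\ell=\Lk$. If there are no long roots, $\Lg_\C$ contains
every root space of $K$.
\end{proof}

We apply this to the projective planes $\FF P^2$, where $\FF=\R,\C,\Q,\Ca$, with
their isometry groups, locally $\SO3$, $\SU3$, $\SP3$, $\F$:
\begin{equation}\label{flags}
\parbox{.8\textwidth}{\emph{A compact group of isometries of $\FF P^2$ that is
transitive on points is transitive on flags.}}
\end{equation}
For $\FF=\R$ this holds because proper closed subgroups of $\SO3$ have dimension
at most one. In the other cases the point stabilizers $\U2$, $\SP2\SP1$, $\Spin9$
contain $2$ of $6$, $4$ of $12$ and $8$ of $24$ short roots. The groups $K_\ell$
are $T^2$, $\SP1^3$, $\Spin8$, which are the stabilizers of flags.

\subsection{The Dynkin diagram}
Assume (d), and let $r=c-1\geq3$ be the rank of $K$. Fix a Weyl chamber in a
section of $K$, with simple restricted roots $\alpha_1,\dots,\alpha_r$. Let $M$,
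$K_i$ and $K_{ij}$ be the isotropy groups of generic points of the chamber, of
its wall $\alpha_i=0$, and of its face $\alpha_i=\alpha_j=0$. Then
$M\subset K_i\subset K_{ij}$. The $K$-regular set is equivariantly the product of
$K/M$ and the open chamber, so $G$ has cohomogeneity one on $K/M$.

\begin{prop}\label{wall}
The group $G$ is transitive on $K/K_i$ for some $i$. For any such $i$, the vertex
$\alpha_i$ lies on no simple edge of the Dynkin diagram.
\end{prop}

\begin{proof}
Suppose that $G$ is transitive on no $K/K_i$. Then
$\Ad_k^{-1}\Lg+\Lk_i\neq\Lk$ for all $k\in K$ and all $i$. For $k$ in a dense
set, $\Ad_k^{-1}\Lg+\Lm$ is a hyperplane of $\Lk$, and so it contains every
$\Lk_i$. Let $f$ be a smooth function on $K$, invariant under $G$ on the left and
under $M$ on the right. The left-invariant vector fields from each $\Lk_i$
annihilate $f$ on a dense set, hence everywhere. The $\Lk_i$ generate $\Lk$,
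since they contain $\Lm$ and the groups $K_i^\circ$ realize the simple
reflections. So every such $f$ is constant, and $G$ is transitive on $K/M$, a
contradiction.

Now let $G$ be transitive on $K/K_i$, and suppose that a simple edge joins
$\alpha_i$ to $\alpha_j$. Up to a trivial summand, the slice representation of
$K_{ij}^\circ$ is an s-representation with root system $A_2$. It is therefore the
action on the traceless Hermitian $3\times3$ matrices over $\FF=\R,\C,\Q$ or
$\Ca$. Its orbits $K_{ij}/K_i$ and $K_{ij}/M$ are $\FF P^2$ and the flag manifold
of $\FF P^2$. By assumption, $G$ is transitive on $K/K_{ij}$, and $G\cap K_{ij}$
is transitive on $K_{ij}/K_i$. By~\eqref{flags}, $G\cap K_{ij}$ is transitive on
$K_{ij}/M$. So $G$ is transitive on $K/M$, again a contradiction.
\end{proof}

As $r\geq3$, the root system must be $B_r$, $C_r$ or $BC_r$, and $i=r$. In the
usual coordinates, $G$ is transitive on the orbit $K/K_r$ of a point with
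$a_1>\dots>a_{r-1}>a_r=0$.

The representation of $K$ is not an adjoint representation, for otherwise $\Lg$
would be a proper $G$-invariant subspace of $V=\Lk$. The remaining symmetric
spaces with these root systems~\cite[Chapter~X]{Hel} have the following isotropy
representations.
\[ \begin{array}{|c|c|c|}
\hline
K & V & \textsl{Range} \\
\hline
\SO p\times\SO r & \R^p\otimes_{\R}\R^r & p>r \\
\mathbf S(\U p\times\U r) & \C^p\otimes_{\C}\C^{r*} & p\geq r \\
\SP p\times\SP r & \Q^p\otimes_{\Q}\Q^{r*} & p\geq r \\
\hline
\U r & S^2\C^r & - \\
\U{2r} & \Lambda^2\C^{2r} & - \\
\U{2r+1} & \Lambda^2\C^{2r+1} & - \\
\U1\cdot\E & \C^{27} & r=3 \\
\hline
\end{array} \]
We show next that either $G\supset[K,K]$ or $\rho$ is in (iii).

\subsection{Grassmannians}
In the first three lines, $V$ is the space of $p\times r$ matrices over
$\FF=\R,\C,\Q$. Write $\UF p$ for $\SO p$, $\U p$, $\SP p$, and let
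$G'\subset\UF p$ and $G''\subset\UF r$ be the projections of $G$. A matrix in
$K/K_r$ has $r-1$ distinct non-zero singular values. It thus determines an
ordered system of $r-1$ orthogonal lines in $\FF^p$ and one of $r$ orthogonal
lines in $\FF^r$. So $G$ is transitive on the manifold $Y$ of all pairs of such
systems. In particular, $G'$ and $G''$ are transitive on ordered pairs of
orthogonal lines.

Together with the scalars of norm one, each of these two groups is transitive on
the unit sphere. The compact connected linear groups transitive on spheres are
$\SO m$, $\U m$, $\SU m$, $\SP m$, $\SP m\U1$, $\SP m\SP1$, $\G$, $\Spin7$ and
$\Spin9$, in their standard representations~\cite{MS,Bo}. In our situation the
stabilizer of a line acts $\FF$-irreducibly on its orthogonal complement. This
leaves only the following possibilities: $G'$ contains the semisimple part of
$\UF p$, or $\FF=\R$ and $G'$ is $\G\subset\SO7$ or $\Spin7\subset\SO8$. The same
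holds for $G''$. Because of the invariant forms $\varphi$, the group $\G$ is not
transitive on triples of orthogonal lines, nor is $\Spin7$ on quadruples. So
$G''$ is never exceptional, and $G'$ is exceptional only if $(G',r)$ is $(\G,3)$,
$(\Spin7,3)$ or $(\Spin7,4)$.

We claim that $G$ contains the product of the semisimple parts of $G'$ and $G''$.
Otherwise some simple ideal of $\Lg$ projects non-trivially to both. This
requires $\FF=\R$ and $(p,r)=(4,3)$, or $\FF\neq\R$ and $p=r$. For
$\FF=\R,\C,\Q$, the dimension of $G$ is then at most $6$, $r^2$, $r(2r+1)$,
whereas that of $Y$ is $8$, $2r(r-1)$, $4r(r-1)$. As $r\geq3$, this contradicts
transitivity.

Thus $G\supset[K,K]$, or $\rho$ is in (iii), or $G=\Spin7\times\SO3$. The last
group has the same orbits as $K$, since $\Spin7$ is transitive on orthonormal
$3$-frames, and so it does not occur.

\subsection{The other Hermitian spaces}
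In the last four lines, $[\Lk,\Lk]$ is simple and has only one root length. The
identity component of $K_r$ lies in the subgroup $L$ of maximal rank shown below,
so $G$ is transitive on $K/L$.
\[ \begin{array}{|c|c|c|c|}
\hline
V & L & \textsl{Roots of $L$} & \textsl{Roots of $K$} \\
\hline
S^2\C^r & \U1^r & 0 & r(r-1) \\
\Lambda^2\C^{2r} & \U2^r & 2r & 2r(2r-1) \\
\Lambda^2\C^{2r+1} & \U2^{r-1}\times\U3 & 2r+4 & 2r(2r+1) \\
\C^{27} & \Spin8\cdot T^3 & 24 & 72 \\
\hline
\end{array} \]
In the three classical cases, $L$ is the stabilizer of the eigenspaces of $vv^*$,
for a matrix $v$ with isotropy group $K_r$. In the last case, its Lie algebra is
the sum of $\Lm=\mathfrak{so}(8)$ and the three commuting lines in $\Lk$ that
belong to the long restricted roots of $C_3$. In every case $L$ has fewer than
half of the roots, and Lemma~\ref{roots} gives $G\supset[K,K]$.

\subsection{Conclusion}
It remains to consider $G\supset[K,K]$. Since $G\neq K$, the center of $K$ is
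one-dimensional and $G=[K,K]$. For $\C^p\otimes\C^{r*}$ with $p>r$, and for
$\Lambda^2\C^{2r+1}$, the Lie algebra $\Lm$ contains diagonal matrices outside
$[\Lk,\Lk]$. In these cases $G$ would be transitive on $K/M$. The four cases that
are left are those of (ii). This completes the proof of
Theorem~\ref{main}.\qed

\end{document}
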